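\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Splittings of plumbing lattices]{Splittings of plumbing lattices and \\ the upsilon invariants of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lattice of a negative-definite plumbing splits along every sufficiently wide edge of its splice diagram, and deduce a Litherland-type cabling formula for the upsilon invariants of cyclic branched covers. As a result, the span of the algebraic knots in the concordance group has a subgroup of infinite rank on which the upsilon homomorphisms of all prime power covers vanish. For each prime $p\geq 7$ the subgroup can be chosen so that the $p$-fold cover is the only one whose upsilon invariants obstruct sliceness.
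\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
Heegaard Floer homology is the source of many homomorphisms on the smooth concordance group $\mathcal{C}$. Some come from the knot itself, like the function $\Upsilon_K(t)$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}. Others come from the cyclic branched covers $\Sigma_n(K)$, like the correction terms studied by Manolescu and Owens \cite{MO} and by Jabuka \cite{Ja}.

Following Grigsby, Ruberman and Strle \cite{GRS}, the two constructions were merged by Alfieri, Celoria and Stipsicz \cite{ACS}. Let $n$ be a prime power; we allow $n=1$ throughout. The lift $\widetilde K\subset\Sigma_n(K)$ has an upsilon function $\Upsilon^n_{K,\s}\colon[0,2]\to\R$ for each spin$^c$ structure $\s$. We normalise it as in \cite{Al}, so that $\Upsilon^n_{K,\s}(0)=d(\Sigma_n(K),\s)$. The canonical spin structure $\s_0$ gives a homomorphism $K\mapsto\Upsilon^n_K=\Upsilon^n_{K,\s_0}$ on $\mathcal C$, and these homomorphisms contain all the invariants named above. The other spin$^c$ structures enter as follows.

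\begin{thm}[Alfieri, Celoria \& Stipsicz]\label{acs}
For a slice knot $K$, the functions $\Upsilon^n_{K,\s_0+\xi}$ vanish for all $\xi$ in some subgroup of $H^2(\Sigma_n(K);\Z)$ of order $|H^2(\Sigma_n(K);\Z)|^{1/2}$.
\end{thm}

We say that a knot \emph{passes the $n$-th test} if it satisfies this conclusion.

Alfieri \cite{Al} used lattice cohomology to compute these invariants for graph knots, with the lifts of algebraic knots as the main examples. The central problem about algebraic knots in $\mathcal C$ is Rudolph's question \cite{Ru} of whether they are linearly independent. Signatures settle the case of torus knots \cite{Li}, but not the general case \cite{LM}. Hedden, Kirk and Livingston \cite{HKL}, and then Conway, Kim and Politarczyk \cite{CKP}, treated further families by Casson--Gordon theory. They observed that $\tau$, $s$ and $\Upsilon$ are insufficient for their examples, and \cite{HKL} asks how far smooth invariants can go. We answer this for the homomorphisms $\Upsilon^n$: even all of them together cannot prove independence.

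Write $J_{p,q}$ for the $(p,q)$-cable of $J$, where $p$ is the winding number.

\begin{thm}\label{main}
Let $p$ be a prime and $J=T(2,3)$. Let $c_1,c_2,\dots$ be the primes that are congruent to $1$ modulo $p^3$ and larger than $(4p)^p$. Consider a finite connected sum
\[K=\mathop{\#}_i\ a_i\,\big(J_{p,c_i}\,\#-T(p,c_i)\big),\qquad \sum_i a_i=0 ,\]
in which the $a_i$ are not all zero. Then:
\begin{enumerate}
\item $\Upsilon^n_K(t)=0$ for every prime power $n$ and every $t\in[0,2]$;
\item $K$ passes the $n$-th test for every prime power $n\notin\{p,p^2,p^3\}$, and if $p\geq7$, for every prime power $n\neq p$;
\item $K$ fails the $p$-th test at $t=0$, and $\Sigma_p(K)$ bounds no rational homology ball.
\end{enumerate}
\end{thm}

Thus the common kernel of the $\Upsilon^n$ meets the span of the algebraic knots in a group of infinite rank. Moreover, a solution of Rudolph's problem by Theorem \ref{acs} would have to use the cover of every prime degree $p\geq 7$, and its non-spin structures. For $p=2$ these knots are of the type considered in \cite{HKL}, and for $p=2,3$ they were already known not to be slice \cite{CKP}.

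Since infinitely many covers are involved, the proof cannot be a computation. It rests on a cabling formula of the same shape as Litherland's formula for signatures. Recall that an algebraic knot is an iterated torus knot $T(p_1,q_1;\dots;p_r,q_r)$ with $p_i\geq 2$, $q_1>p_1$ and $q_{i+1}>p_{i+1}p_iq_i$. We extend all upsilon functions to $\R$ with period $2$.

\begin{thm}\label{cable}
Let $J=T(p_1,q_1;\dots;p_r,q_r)$ and $K=J_{p,q}$ be algebraic, and let $T=T(p,q)$. For a prime power $n$ put $g=\gcd(n,p)$ and $m=n/g$, and consider the open interval
\[I=\Big(\frac{p_rq_r}{m},\ \frac{q}{pm}\Big).\]
Suppose that either \textup{(a)} $I$ contains the reciprocal of an integer, or \textup{(b)} $g=1$ and $I$ contains an integer. Then there is an affine bijection $\s\mapsto(\s',\s_1,\dots,\s_g)$ from $\Spinc(\Sigma_n(K))$ to $\Spinc(\Sigma_n(T))\times\Spinc(\Sigma_m(J))^g$ such that
\[\Upsilon^n_{K,\s}(t)=\Upsilon^n_{T,\s'}(t)+\sum_{j=1}^g\Upsilon^m_{J,\s_j}(pt/g).\]
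In case \textup{(a)} the functions $\Upsilon^m_{J,\s_j}$ are constant. If $g=1$, or if $|H_1(\Sigma_n(T))|$ is odd, the bijection takes $\s_0$ to $(\s_0,\dots,\s_0)$.
\end{thm}

If $q>2pp_rq_r$, then $I$ contains $2^j$ for some $j\in\Z$, so the formula holds for all $n$ prime to $p$. For $n=1$ it is a case of a theorem of Tange \cite{Ta}. For covers of large degree no hypothesis on the knot is needed.

\begin{cor}\label{large}
Let $K=T(p_1,q_1;\dots;p_r,q_r)$ be algebraic, and let $n>q_r^2$ be a prime power. Put $g_i=\gcd(n,p_{i+1}\cdots p_r)$. Then every $\Upsilon^n_{K,\s}$ is constant. Up to an affine bijection of spin$^c$ structures, $\Sigma_n(K)$ has the same correction terms as
\[\mathop{\#}_{i=1}^r\ g_i\,\Sigma_{n/g_i}(T(p_i,q_i)).\]
\end{cor}

This is an analogue, for correction terms, of the additivity proved by N\'emethi and Nicolaescu \cite{NN} for the Seiberg--Witten invariant of these manifolds.

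Behind Theorem \ref{cable} is a splitting of the plumbing lattice, which applies to singularity links in general. Let $Y$ be an integral homology sphere that is the link of a normal surface singularity. An edge joining two nodes of its splice diagram presents $Y$ as a splice of homology spheres $Y_1$ and $Y_2$ \cite{EN}. Let $d_i$ be the weight of the edge at the $i$-th node, and $m_i$ the product of the other weights at that node. Then $d_1d_2>m_1m_2$.

\begin{thm}\label{splice}
Suppose that the open interval $(m_1/d_1,\,d_2/m_2)$ contains an integer or the reciprocal of an integer, as it does when $d_1d_2>2m_1m_2$. Then, up to summands $\langle-1\rangle$, the plumbing lattice of $Y$ is the orthogonal sum of those of $Y_1$ and $Y_2$. In particular $d(Y)=d(Y_1)+d(Y_2)$.
\end{thm}

The hypothesis cannot be dropped (Example \ref{narrow}). Inequalities for the correction term of a splice, with applications to Seifert spheres, were found earlier by Karakurt, Lidman and Tweedy \cite{KLT}.

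We do not settle Rudolph's question here, and we make no claim about the full local equivalence classes of the lifts. The main input from Floer theory is Alfieri's lattice formula, which holds for all negative-definite trees by work of Borodzik, Liu and Zemke \cite{BLZ}.

\section{Graph knots and marked lattices}

\subsection{Marked lattices}
A \emph{marked lattice} $(\Lambda,F)$ is a positive-definite integral lattice $\Lambda$ with a vector $F\in\Lambda$. Let $\Char(\Lambda)\subset\Lambda^*$ be the set of characteristic vectors. The quotient $\Char(\Lambda)/2\Lambda$ is an affine space over $\Lambda^*/\Lambda$, with conjugation $\kappa\mapsto-\kappa$. For a class $\s$ in this quotient and $t\in[0,2]$, set
\[\Upsilon_\s[\Lambda,F](t)=\max_{\kappa\in\s}\left\{\frac{\rk\Lambda-|\kappa|^2}{4}+t\,\frac{\kappa\cdot F-|F|^2}{2}\right\}.\]
This is additive under orthogonal sums, and it vanishes for $(\Z,0)$ and for $(\Z,1)$. Let $\psi$ be the function of period $2$ that equals $t(2-t)/4$ on $[0,2]$.

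\begin{lem}\label{periodic}
The function $\Upsilon_\s[\Lambda,F]$ extends to $\R$ with period $2$, and for all $t\in\R$
\[\max_{\kappa\in\s}\frac{\rk\Lambda-|\kappa-tF|^2}{4}=\Upsilon_\s[\Lambda,F](t)+|F|^2\,\psi(t).\]
\end{lem}
\begin{proof}
For $t\in[0,2]$, expand the square. The left side has period $2$ because $\s+2F=\s$.
\end{proof}

Applying the lemma to $F$ and to $\ell F$, for $\ell\in\Z$, we get for $t\in[0,2]$
\begin{equation}\label{scale}
\Upsilon_\s[\Lambda,\ell F](t)=\Upsilon_\s[\Lambda,F](\ell t)+|F|^2\big(\psi(\ell t)-\ell^2\psi(t)\big).
\end{equation}

\subsection{Graph knots}
Let $G$ be a negative-definite plumbing tree of spheres, with four-manifold $X(G)$ and boundary $Y(G)$. Let $\Lambda(G)$ be $H_2(X(G))$ with the \emph{negative} of the intersection form. Then $\Spinc(Y(G))=\Char(\Lambda(G))/2\Lambda(G)$. The vertices form a basis of $\Lambda(G)$, and $v^*$ denotes the dual basis vector of $v$.

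Each vertex $v$ has an oriented circle fibre $f_v\subset Y(G)$. Fibres over $u$ and $v$ have linking number $u^*\cdot v^*>0$, and $f_v$ is null-homologous if and only if $v^*\in\Lambda(G)$. A knot of the form $f_v$ is a \emph{graph knot}, and we call $v$ its \emph{marked vertex}.

\begin{thm}[\cite{Al,BLZ}]\label{formula}
If $K=f_v$ is null-homologous, then $\Upsilon_{K,\s}=\Upsilon_\s[\Lambda(G),v^*]$ for all $\s$.
\end{thm}

Indeed, Alfieri \cite[Section 4]{Al} shows that the right side is the upsilon invariant of the knot lattice complex, for any negative-definite $G$. By \cite[Theorem 1.1]{BLZ} that complex is homotopy equivalent to the knot Floer complex, with its absolute gradings. At $t=0$ we get the formula for $d(Y(G),\s)$.

If $K$ is the link of a curve germ on a surface singularity, we may use any resolution on which the strict transform is smooth. The marking is then given by intersection with the strict transform. This is because a further blow-up only adds a summand $(\Z,0)$ or $(\Z,1)$.

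\subsection{Strings}\label{strings}
A \emph{string} is a path $v_0,\dots,v_{l+1}$ in $G$ whose interior vertices are unmarked and have valency two. It determines a torus $S\subset Y(G)$, and the fibres $f_i=f_{v_i}$ give classes in $H_1(S)$. Consecutive fibres form a basis, and $f_{i-1}+f_{i+1}=|v_i|^2f_i$.

The Gram matrix of $v_1,\dots,v_l$ has an inverse with positive entries. So the $f_i$ subdivide, in order, the cone spanned by $f_0$ and $f_{l+1}$. Blowing up an edge inserts the sum of two consecutive fibres. Therefore \emph{after blow-ups, any primitive class in the interior of this cone is the fibre of an interior vertex}.

\section{Splitting the lattice}

\subsection{Null-homologous branches}
Let $w$ be a vertex of $G$, let $B$ be a component of $G-w$, and let $u\in B$ be the neighbour of $w$. The exterior $M$ of the knot $f_u\subset Y(B)$ is a submanifold of $Y(G)$, and the meridian of this knot is $f_w$.

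Suppose that the knot is null-homologous. Then the dual vector $F_B$ of $u$, taken in $\Lambda(B)^*$, lies in $\Lambda(B)$. Put $\nu=|F_B|^2$, so that the Seifert longitude is $\lambda_B=f_u-\nu f_w$. We form two new trees.
\begin{itemize}
\item $G/B$ is obtained by deleting $B$ and raising the framing of $w$ by $\nu$.
\item $B_k$, for $k\geq1$, is obtained by attaching to $u\in B$ a path of $k$ vertices with framings $-\nu-1,-2,\dots,-2$.
\end{itemize}

\begin{lem}\label{branch}
With this notation:
\begin{enumerate}
\item $\Lambda(G)=\Lambda(B)\oplus\Lambda(G/B)$ and $\Lambda(B_k)=\Lambda(B)\oplus\Z^k$. In particular $G/B$ and $B_k$ are negative-definite.
\item $Y(G/B)$ is obtained from $Y(G)$ by replacing $M$ with a solid torus of meridian $\lambda_B$.
\item $Y(B_k)$ is the filling of $M$ along $f_w-k\lambda_B$. The core of this filling is the fibre of the last vertex of the path.
\end{enumerate}
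\end{lem}
\begin{proof}
(1) Replace the basis vector $w$ by $w'=w+F_B$. Since $w\cdot u=-1$, the vector $w'$ is orthogonal to $\Lambda(B)$, and so $|w'|^2=|w|^2-\nu$. Its products with the remaining vertices are those of $w$. This gives the first splitting. Applied to $B_k$, it leaves the path with framings $-1,-2,\dots,-2$. The lattice of that path is $\Z^k$, with vertices $e_1,\,e_2-e_1,\,\dots,\,e_k-e_{k-1}$.

(2) In terms of the meridian and the Seifert longitude, the gluing of $M$ depends only on $\nu$. The path of $\nu$ vertices with framings $-2,\dots,-2,-1$, with $u$ its last vertex, represents the unknot in $S^3$ and has the same value of $\nu$. So replacing $M$ by the unknot exterior amounts to replacing $B$ by this path. Blowing the path down gives $G/B$.

(3) The first new vertex has framing $-1$ with respect to $\lambda_B$. Hence the path is the usual description of $(-1/k)$-surgery on $f_u$.
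\end{proof}

We record what happens to the dual vectors. If $v\notin B$, then $v^*$ is the dual vector of $v$ in $\Lambda(G/B)$. If $v\in B$, then
\begin{equation}\label{dual}
v^*=v_B^*+\ell\,\sigma,\qquad \ell=v_B^*\cdot F_B ,
\end{equation}
where $v_B^*$ is the dual vector of $v$ in $\Lambda(B)$, and $\sigma$ is that of $w$ in $\Lambda(G/B)$. For $B_k$ the same formula holds with $\sigma=e_1+\dots+e_k$. The dual vector of the last vertex of $B_k$ is $e_k$.

\subsection{The splitting along a string}
Fix a string in $G$ whose torus $S$ cuts $Y=Y(G)$ into $M_1$ and $M_2$. Let $\mu,\lambda$ be a basis of $H_1(S)$ with $\lambda$ null-homologous in $M_1$. A class $a\mu+b\lambda$ with $a,b>0$ has \emph{slope} $a/b$. Assume that the end fibres of the string, on the sides of $M_1$ and $M_2$, are of this form and have slopes $x_1<x_2$.

Let $Y_1$ be the filling of $M_1$ along $\mu$, with core $L$. Let $Y_2$ be the filling of $M_2$ along $\lambda$. Finally, let $K\subset Y$ be a null-homologous graph knot whose marked vertex is on the side of $M_2$. We write $K_2$ for the same knot in $Y_2$.

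\begin{prop}\label{split}
Let $k\geq1$ be an integer. Suppose that either
\begin{enumerate}
\item[(a)] $x_1<1/k<x_2$, or
\item[(b)] $x_1<k<x_2$, and $\mu$ is null-homologous in $M_2$.
\end{enumerate}
Then $Y_i=Y(G_i)$ for negative-definite trees $G_i$, and after blowing up $G$ we have
\[\Lambda(G)\oplus\Z^k\cong\Lambda(G_1)\oplus\Lambda(G_2).\]
The induced affine bijection $\s\mapsto(\s_1,\s_2)$ commutes with conjugation, and $\s_i$ agrees with $\s$ on $M_i$. In case \textup{(a)} the function $\Upsilon_{L,\s_1}$ is constant and
\[\Upsilon_{K,\s}(t)=\Upsilon_{K_2,\s_2}(t)+d(Y_1,\s_1).\]
In case \textup{(b)}, if $\ell>0$ is the intersection number of $K$ with a surface in $M_2$ bounded by $\mu$, then
\[\Upsilon_{K,\s}(t)=\Upsilon_{K_2,\s_2}(t)+\Upsilon_{L,\s_1}(\ell t).\]
\end{prop}
\begin{proof}
(a) By Section \ref{strings} we may assume that some interior vertex $w$ of the string has $f_w=\mu+k\lambda$. Let $B$ be the component of $G-w$ on the side of $M_1$. The neighbour $u\in B$ has a fibre $a\mu+b\lambda$ of smaller slope, so $b-ak=1$ and $f_u=\lambda+af_w$. Thus $f_u$ is null-homologous in $Y(B)$, and
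\[\lambda_B=\lambda,\qquad f_w-k\lambda_B=\mu.\]
By Lemma \ref{branch} we can take $G_1=B_k$ and $G_2=G/B$, and the lattices are related as claimed. The marking of $K$ lies in the summand $\Lambda(G/B)$, where it is the marking of $K_2$. The marking of $L$ is the unit vector $e_k$. Both assertions on upsilon now follow from Theorem \ref{formula}.

(b) Choose $w$ with $f_w=k\mu+\lambda$, and let $B$ be the component on the side of $M_2$. As before we get $\lambda_B=\mu$ and $f_w-k\lambda_B=\lambda$. So we can take $G_1=G/B$ and $G_2=B_k$.

In $Y_1$ the fibre $f_w=k\mu+\lambda$ is a parallel copy of the null-homologous knot $L$, and two such fibres link $k$ times. Hence the vector $\sigma$ in \eqref{dual} is the marking of $L$, and $|\sigma|^2=k$. The coefficient in \eqref{dual} is the linking number of $K$ with $f_u$ in $Y(B)$, which is $\ell$. The marked lattices of $K$ and $K_2$ are therefore
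\[(\Lambda(B),v_B^*)\oplus(\Lambda(G_1),\ell\sigma)\qquad\text{and}\qquad(\Lambda(B),v_B^*)\oplus\big(\Z^k,\ell(e_1+\dots+e_k)\big).\]
Apply \eqref{scale} to the two second summands. The terms involving $\psi$ are equal, and the formula follows.

In both cases each of the two components of $G-w$ is a subtree of the corresponding $G_i$. The isomorphism of lattices is the identity on their vertices. The restriction of a spin$^c$ structure to $M_i$ is determined by the values of a characteristic vector on these vertices, so $\s_i$ and $\s$ agree on $M_i$. The bijection commutes with conjugation because the isomorphism is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splice}]
The edge corresponds to a string in the resolution graph. Let $\mu$ and $\lambda$ be the meridian and longitude of the splicing knot in $Y_1$. They are the longitude and meridian of the splicing knot in $Y_2$. The fibres of the two nodes are $m_1\mu+d_1\lambda$ and $d_2\mu+m_2\lambda$ \cite{EN}. Apply Proposition \ref{split} at $t=0$, with $K$ the fibre of the second node.
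\end{proof}

\begin{exa}\label{narrow}
Splice $\Sigma(2,3,11)$ and $\Sigma(2,3,5)$ along the fibres of orders $11$ and $5$. The result $Y$ is a singularity link, since $55>36$. The interval $(6/11,5/6)$ contains no integer and no reciprocal of one. The interior vertices of the string have slopes
\[5/9,\quad4/7,\quad3/5,\quad2/3,\quad3/4,\quad4/5,\]
and each node contributes four vertices together with its two remaining legs. The lattice has rank $14$, so $d(Y)\leq14/4$. However, $d(\Sigma(2,3,11))+d(\Sigma(2,3,5))=4$.
\end{exa}

\section{The cabling formula}

Let $K$ be the knot of an irreducible germ $f(x,y)=0$, and let $n$ be a prime power. Then $\Sigma_n(K)$ is a rational homology sphere and is the link of $z^n=f(x,y)$. The lift $\widetilde K$ is the link of the curve $z=0$, so it is a null-homologous graph knot.

The structure $\s_0$ is fixed by a generator $\tau$ of the covering group, by its definition \cite[Lemma 2.1]{GRS}. Since $\tau-1$ is invertible on $H_1(\Sigma_n(K))$, \emph{it is the only spin$^c$ structure fixed by $\tau$}.

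\begin{proof}[Proof of Theorem \ref{cable}]
The embedded resolution graph of $K$ contains a string that joins the last node of $J$ to the last node of $K$. Its torus is the companion torus. If $\mu_J$ and $\lambda_J$ are the meridian and longitude of $J$, the end fibres are $p_rq_r\mu_J+\lambda_J$ and $q\mu_J+p\lambda_J$.

Resolve $z^n=f$ by the Hirzebruch--Jung method, starting from the embedded resolution. Since $\mu_J$ links $K$ exactly $p$ times, the exterior of $J$ lifts to $g$ copies $N_1,\dots,N_g$ of the exterior of $\widetilde J\subset\Sigma_m(J)$. Accordingly there are $g$ strings over our string. The meridian $\mu$ and longitude $\lambda$ of $\widetilde J$ map to $m\mu_J$ and $\lambda_J$. So the end slopes of each of these strings are the endpoints of $I$. Replacing every $N_j$ by a solid torus of meridian $\lambda$ turns $(\Sigma_n(K),\widetilde K)$ into $(\Sigma_n(T),\widetilde T)$.

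In case (a), apply Proposition \ref{split}(a) to the $g$ strings in turn, with $M_1=N_j$. In case (b), the preimage of a meridian disk of the companion solid torus is a surface bounded by $\mu$. It meets $\widetilde K$ positively in $p$ points. So Proposition \ref{split}(b) applies, with $\ell=p$. This proves the formula.

Now let $\s=\s_0$. The stabiliser of $N_j$ acts on it as the covering group of $\Sigma_m(J)$. Since $\widetilde J$ is null-homologous, $\s_j$ is determined by its restriction to $N_j$. That restriction agrees with $\s_0$ and is invariant. Hence $\s_j=\s_0$. If $g=1$, the core of the solid torus inserted in $\Sigma_n(T)$ is null-homologous too, and the same argument gives $\s'=\s_0$. If $|H_1(\Sigma_n(T))|$ is odd, then $\s'=\s_0$ because $\s'$ is self-conjugate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
We have $n>p_rq_r$. Apply Theorem \ref{cable} to a cable $K_{p,q}$ with $p$ prime to $n$ and $q>pn$. The interval contains $1$, so the functions $\Upsilon^n_{K,\s}$ are constant.

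Put $w_i=p_{i+1}\cdots p_r$ and $n_i=n/g_i$, so that $n_i=n_{i+1}/\gcd(n_{i+1},p_{i+1})$. For $i<r$, the inequalities defining an algebraic knot give $w_ip_iq_i<q_r$ and $q_{i+1}\leq q_r$. Hence $n_i\geq n/w_i>p_iq_iq_{i+1}$, and
\[\frac{n_i}{p_iq_i}-\frac{n_ip_{i+1}}{q_{i+1}}\ \geq\ \frac{n_i}{p_iq_iq_{i+1}}\ >\ 1 .\]
So there is an integer strictly between the two terms on the left. Case (a) of Theorem \ref{cable} therefore applies to the $n_{i+1}$-fold cover of $T(p_1,q_1;\dots;p_{i+1},q_{i+1})$. Use it at $t=0$ for $i=r-1,\dots,1$.
\end{proof}

\section{Covers whose degree is divisible by the winding number}

Theorem \ref{cable} misses the covers of small degree with $g>1$. There the copies of the companion remain coupled. For suitable cables we can write the coupling down.

In this section $n=pm$ is a power of the prime $p$, and $c=nk+1$ with $k\geq1$. The knot $J$ is either the unknot, or an algebraic knot with $p_rq_r\leq mk$.

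\begin{prop}\label{coupled}
The lift $\widetilde J\subset\Sigma_m(J)$ has a marked lattice $(\Lambda_0,\sigma)$ with $|\sigma|^2=k$ for which the following holds. The lift of $J_{p,c}$ to $\Sigma_n(J_{p,c})$ has the marked lattice $\Lambda=\Lambda_0^{\,p}$, with marking $F=(\sigma,\dots,\sigma)$ and quadratic form
\begin{equation}\label{Q}
Q(x_1,\dots,x_p)=\sum_i|x_i|^2+m\sum_{i<j}(\sigma\cdot x_i-\sigma\cdot x_j)^2 .
\end{equation}
The covering group permutes the factors, by maps that are covering transformations of $\Lambda_0$.
\end{prop}
\begin{proof}
Let $h=0$ be a germ with knot $J$. Start from its minimal embedded resolution, and keep blowing up the point where the strict transform meets the exceptional set. We stop at $\pi\colon Z\to\C^2$, where the last exceptional curve $E$ has multiplicity $mk$ in $h\circ\pi$. Choose coordinates $(u,y)$ at the point $P$ where $E=\{u=0\}$ meets the strict transform $\{y=0\}$.

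The image of the curve $\{u=y^p\}$ is a germ $f=0$ whose knot is the $(p,\,pmk+1)$-cable of $J$, that is, $J_{p,c}$. This curve has intersection number $p$ with $E$, and misses the other exceptional curves. So the multiplicities of $f\circ\pi$ along the exceptional curves are $p$ times those of $h\circ\pi$.

Let $X_0$ and $X$ be the minimal resolutions of the normalisations of $z^m=h\circ\pi$ and $z^n=f\circ\pi$. Near $P$ the surface $X_0$ is $\zeta^m=y$, so a single curve $E_0$ lies over $E$. Let $(\Lambda_0,\sigma)$ be the marked lattice of $X_0$; thus $\sigma=E_0^*$. The exceptional part $D$ of the principal divisor of $z$ represents $\sigma$. Its coefficient along $E_0$ is $k$, so $|\sigma|^2=k$.

Let $N\subset Z$ be a thin neighbourhood of the exceptional set, with a neighbourhood of $P$ removed. It is simply connected, and $(f/h^p)\circ\pi$ is a unit on it. This unit has an $n$-th root. Over $N$ the equation of $X$ thus becomes $z^{pm}=(h\circ\pi)^p$, and $X$ consists of $p$ disjoint copies of $X_0$.

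Near $P$ we have $f\circ\pi=u^{nk}(u-y^p)$ up to a unit. There $X$ is the smooth surface $\zeta^n=u-y^p$, with coordinates $(y,\zeta)$. The preimage $y^p+\zeta^{pm}=0$ of $E$ has $p$ smooth branches, one on each of the copies $E_1,\dots,E_p$ of $E_0$. Any two of them have intersection number $m$. Each is transverse to the smooth strict transform $\{\zeta=0\}$.

It remains to find the self-intersection $E_i^2$. The divisor of $z$ on $X$ is the sum of the $p$ copies of $D$ and the strict transform. On $X_0$ the intersection number of $D$ with $E_0$ is $-1$. Intersecting the divisor of $z$ with $E_i$ gives
\[0=-1+k(E_i^2-E_0^2)+k(p-1)m+1 ,\]
so $E_i^2=E_0^2-(p-1)m$. Since $\sigma\cdot x_i$ is the coefficient of $E_i$, this proves \eqref{Q}. Intersection with the strict transform is the functional $\sum_i\sigma\cdot x_i$, which is the $Q$-product with $(\sigma,\dots,\sigma)$. The last assertion follows from the description of $X$ over $N$.
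\end{proof}

\begin{cor}\label{spin}
Put $\varepsilon=1$ if $n=2$, and $\varepsilon=0$ otherwise. Then
\[\Upsilon^n_{J_{p,c}}(t)=\Upsilon^n_{T(p,c)}(t)+p\,\Upsilon^m_J(t+\varepsilon).\]
If $n\neq2$, then $\Upsilon^n_{T(p,c)}=0$.
\end{cor}
\begin{proof}
Let $\kappa_0$ represent $\s_0$ on $\Sigma_m(J)$. Then $\kappa_0\in\Lambda_0$, because $\s_0$ is self-conjugate. Note that $\varepsilon\equiv m(p-1)\pmod 2$, so
\[Q(x)\equiv\sum_i\big(|x_i|^2+\varepsilon\,\sigma\cdot x_i\big)\pmod2 .\]
The second sum in \eqref{Q} does not contribute to products with a diagonal vector. Hence the diagonal vector with entries $\kappa_0+\varepsilon\sigma$ is characteristic for $Q$. Its class modulo $2\Lambda$ is $A^p$, where $A=\kappa_0+\varepsilon\sigma+2\Lambda_0$. This class is fixed by the covering group, so it is $\s_0$.

By Theorem \ref{formula}, $\Upsilon^n_{J_{p,c}}(t)$ is the maximum over $(\kappa_1,\dots,\kappa_p)\in A^p$ of
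\[\sum_i\left(\frac{\rk\Lambda_0-|\kappa_i|^2}{4}+t\,\frac{\kappa_i\cdot\sigma-k}{2}\right)-\frac m4\sum_{i<j}(\sigma\cdot\kappa_i-\sigma\cdot\kappa_j)^2 .\]
The first sum attains its maximum on the diagonal, and the second sum vanishes there. Lemma \ref{periodic} now gives
\[\Upsilon^n_{J_{p,c}}(t)=p\,\Upsilon^m_J(t+\varepsilon)+pk\big(\psi(t+\varepsilon)-\psi(t)\big).\]
Taking $J$ to be the unknot identifies the last term with $\Upsilon^n_{T(p,c)}(t)$.
\end{proof}

\section{The $p$-fold cover and the proof of the main theorem}

From now on $J=T(2,3)$, and $U$ is the unknot. Let $c=pk+1$ be a prime larger than $(4p)^p$. For $R\in\{J,U\}$ define a function on $H^2(\Sigma_p(R_{p,c});\Z)$ by
\[\delta_R(\xi)=d(\Sigma_p(R_{p,c}),\s_0+\xi)-d(\Sigma_p(R_{p,c}),\s_0).\]

\begin{lem}\label{delta}
Both groups are isomorphic to $(\Z/c)^{p-1}$. Neither $\delta_J$ nor $\delta_U$ vanishes identically on a non-zero subgroup. The mean values of $\delta_J$ and $\delta_U$ are different.
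\end{lem}
\begin{proof}
Suppose first that $p=2$. Then $\Sigma_2(R_{2,c})=S^3_c(R\#R)$, and the group is $\Z/c$. The knot $J\#J$ has $V_0=V_1=1$ and $V_2=0$. By the formula of Ni and Wu \cite{NW}, for $|i|<c/2$,
\[\delta_U(i)=\frac{i^2}{c}-|i|,\qquad \delta_J(i)=\delta_U(i)+2-2V_{|i|}(J\#J).\]
Neither function vanishes at $i=1$, and their means differ by $2-6/c$.

Now let $p$ be odd, so that $k$ is even. We use Proposition \ref{coupled} with $m=1$. Here $\Lambda_0=\Z^\rho$, and $\sigma$ is the vector of multiplicities of the germ at the centres of the blow-ups. For $U$ we have $\sigma=(1,\dots,1)$ and $\rho=k$. For $J$ we have $\sigma=(2,1,\dots,1)$ and $\rho=k-3$.

\smallskip
\emph{Step 1: a formula for $\delta_R$.} Identify $\operatorname{Hom}(\Lambda,\Z)$ with $(\Z^\rho)^p$ by the standard dot product. Since $p$ is odd, $\kappa=(\kappa_1,\dots,\kappa_p)$ is characteristic exactly when all its coordinates are odd. In that case $y_i=\sigma\cdot\kappa_i/2$ is an integer.

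The Gram matrix of $Q$ acts as multiplication by $1+pk=c$ on the space of vectors $(a_1\sigma,\dots,a_p\sigma)$ with $\sum a_i=0$. It is the identity on the orthogonal complement. So $\det Q=c^{p-1}$, and the norm of $\kappa$ for the dual form is
\[\sum_i|\kappa_i|^2-\frac{4p}{c}\sum_i(y_i-\bar y)^2 ,\]
where $\bar y$ is the mean of the $y_i$.

Let $H$ be the quotient of $(\Z/c)^p$ by its diagonal. The map $\kappa\mapsto(\sigma\cdot\kappa_i)_i$ from $\operatorname{Hom}(\Lambda,\Z)$ to $H$ is onto. It takes the image of $x\in\Lambda$ to the vector with entries $c\,\sigma\cdot x_i-k\sum_j\sigma\cdot x_j$, which is zero in $H$. Comparing orders, we find that $\Lambda^*/\Lambda\cong H$. As $c$ is odd, $\kappa\mapsto[y]$ identifies the spin$^c$ structures with $H$, and $\s_0$ with $0$. The correction term at $\s_0$ vanishes by Corollary \ref{spin}. Therefore
\[\delta_R(\xi)=\max_{y\in\Z^p,\ [y]=\xi}\Psi_R(y),\qquad \Psi_R(y)=\frac pc\sum_i(y_i-\bar y)^2-\sum_iW_R(y_i).\]
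Here $W_R(a)$ is the minimum of $(|\kappa|^2-\rho)/4$ over the vectors $\kappa\in\Z^\rho$ with odd coordinates and $\sigma\cdot\kappa=2a$.

\smallskip
\emph{Step 2: subgroups.} Vectors with coordinates $\pm1$ show that $W_R(a)=0$ for $|a|\leq k/2-1$. Let $\xi\in H$ be non-zero, and lift it to $(\Z/c)^p$. Cut $[0,c)^p$ into $(4p)^p<c$ cubes of side $c/4p$. Two of the $c$ multiples of the lift lie in the same cube. So some non-zero multiple $\xi'$ of $\xi$ is represented by a vector $y$ with $|y_i|<c/4p\leq k/2-1$ for all $i$. The $y_i$ are not all equal, and hence $\delta_R(\xi')\geq\Psi_R(y)>0$.

\smallskip
\emph{Step 3: means.} Given an odd integer $b$, choose the sign so that $(b\pm1)/2$ is odd. The four odd numbers
\[\tfrac{b\pm1}{2},\quad\tfrac{b\pm1}{2},\quad\tfrac{b\pm1}{2},\quad\tfrac{b\mp3}{2}\]
have sum $2b$, and their squares have sum $b^2+3$. Replacing the first coordinate $b$ of $\kappa$ by these numbers shows that $W_U\leq W_J$. Thus $\Psi_J\leq\Psi_U$, and $\delta_J\leq\delta_U$ on $H$. It is enough to show that $\max\Psi_J<\max\Psi_U$.

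A vector realising $W_U(a)$ has its coordinates among two consecutive odd numbers. So $W_U(kb/2)=k(b^2-1)/4$ for odd $b$, and $W_U$ is affine between consecutive points of this form. On each such interval $\Psi_U$ is strictly convex in $y_i$. At any maximum of $\Psi_U$, each $y_i$ therefore equals $kb/2$ for some odd $b$. But if $\sigma\cdot\kappa=kb$, then $|\kappa|^2\geq kb^2$ by the Cauchy--Schwarz inequality, and so
\[W_J(kb/2)\geq\frac{kb^2-(k-3)}{4}>W_U(kb/2).\]
Hence $\Psi_J<\Psi_U$ at every maximum of $\Psi_U$. Both maxima are attained and $\Psi_J\leq\Psi_U$ everywhere, so $\max\Psi_J<\max\Psi_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call $n$ \emph{exceptional} if $n=p^j$ with $j\geq 1$ and $p^{j-1}\leq6$. The exceptional degrees lie in $\{p,p^2,p^3\}$, and for $p\geq7$ the only one is $p$. Let $c$ be one of the $c_i$, and note that $c>12p$.

Suppose that $n$ is not exceptional. The endpoints of $I=(6/m,\,c/pm)$ have ratio larger than $2$, so $I$ contains $2^j$ for some $j\in\Z$. If $n$ is prime to $p$, then Theorem \ref{cable} applies with $g=1$. Otherwise $m>6$, and we can take $j\leq0$. Then case (a) applies, and $|H_1(\Sigma_n(T(p,c)))|=c^{p-1}$ is odd.

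In either case, identify spin$^c$ structures with cohomology classes by means of $\s_0$. Then $H^2(\Sigma_n(J_{p,c}))$ splits as $H^2(\Sigma_n(T(p,c)))\oplus A_n$. The upsilon function of $J_{p,c}$ is the sum of that of $T(p,c)$ and a function $\Phi_n$ on $A_n$. The pair $(A_n,\Phi_n)$ does not depend on $c$.

Upsilon is additive under connected sum and changes sign under mirroring. Since $\sum a_i=0$, the summands of $H^2(\Sigma_n(K))$ can be arranged in isomorphic pairs that carry opposite functions. The sum of the diagonals of these pairs is a subgroup of the order required in Theorem \ref{acs}, and upsilon vanishes on it. This proves (2). It also proves (1) for these $n$, since the subgroup contains $0$.

If $n$ is exceptional, then $c\equiv1\pmod n$ and $(c-1)/p\geq6$. By Corollary \ref{spin}, the difference $\Upsilon^n_{J_{p,c}}-\Upsilon^n_{T(p,c)}$ does not depend on $c$. This completes the proof of (1).

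For (3) we use correction terms on a metabolizer, in the manner of \cite{JN,GRS}. Suppose that $d(\Sigma_p(K),\s_0+\xi)=0$ for all $\xi$ in a subgroup $\Gamma$ of square root order. Modulo $2\Z$ the correction term equals $(\rk\Lambda-|\kappa|^2)/4$ for any representative $\kappa$. So its second difference is, up to sign, twice the linking form. It follows that $\Gamma$ is isotropic, and therefore $\Gamma=\Gamma^\perp$.

Choose $i$ with $a_i\neq0$, and put $c=c_i$ and $a=|a_i|$. The $c$-primary part of the cohomology is an orthogonal sum $H_1\oplus\dots\oplus H_{2a}$ of the groups in Lemma \ref{delta}. In it the $c$-primary part $\Gamma_c$ of $\Gamma$ equals its own orthogonal complement. For $(\xi_1,\dots,\xi_{2a})\in\Gamma_c$ we have
\begin{equation}\label{vanish}
\sum_{j=1}^a\delta_J(\xi_j)=\sum_{j=a+1}^{2a}\delta_U(\xi_j).
\end{equation}
In particular $\delta_J$ or $\delta_U$ vanishes on $\Gamma_c\cap H_j$, so this subgroup is zero by Lemma \ref{delta}. But $\Gamma_c\cap H_j$ is the orthogonal complement in $H_j$ of the projection of $\Gamma_c$. Hence $\Gamma_c$ projects onto every $H_j$. Averaging \eqref{vanish} over $\Gamma_c$ shows that $\delta_J$ and $\delta_U$ have the same mean, which contradicts Lemma \ref{delta}. So $K$ fails the $p$-th test at $t=0$.

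Finally, suppose that $\Sigma_p(K)$ bounded a rational homology ball. The spin$^c$ structures that extend over it would have $d=0$. They would form a conjugation-invariant coset of a subgroup of square root order. Since $|H_1(\Sigma_p(K))|$ is odd, this coset would contain $\s_0$, and we have just excluded that.
\end{proof}

\end{document}
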